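\documentclass[11pt, final]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\A{\mathcal A}
\def\T{\mathcal T}
\def\U{\mathcal U}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\cc{\mathfrak c}
\def\ot{\otimes}
\def\re{\operatorname{Re}}
\def\tr{\operatorname{tr}}

\begin{document}
\title[2-local automorphisms of operator algebras]{2-local automorphisms
of operator algebras on separable and nonseparable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moln\'ar proved that if a Banach space $X$ has a Schauder basis, then the
2-local automorphisms of any subalgebra of $B(X)$ containing the compact
operators are automorphisms. We prove this for all separable spaces and,
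more generally, whenever the dual of $X$ is weak* separable. We then show
that it fails for general Banach spaces, even for the full operator
algebra: in every uncountable density there is a uniformly convex space
$X$ such that $B(X)$ has a 2-local automorphism which is not additive,
multiplicative, continuous or surjective. For spaces with uncountable
unconditional bases the answer for $B(X)$ depends on the existence of
large cardinals.
\end{abstract}
\maketitle

\section{Introduction and Statement of the Results}

One way to measure the rigidity of an algebra is to ask whether its
automorphisms can be recognized by looking at two elements at a time.
Following \v Semrl \cite{Semrl}, we say that a map $\phi$ of an algebra
$\A$ into itself is a 2-local automorphism if on each pair of elements of
$\A$ it coincides with some automorphism of $\A$. The automorphism may
depend on the pair, and $\phi$ is not required to be linear, continuous
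or surjective. We are concerned with the algebra $B(X)$ of bounded
operators on a Banach space $X$ over $\K=\R$ or $\C$, and with its
subalgebras containing the ideal $F(X)$ of finite rank operators.

\v Semrl showed in \cite{Semrl} that the only 2-local automorphisms of
$B(\ell_2)$ are the automorphisms. Moln\'ar \cite{Molnar} obtained the
same conclusion for every subalgebra of $B(X)$ containing the compact
operators, provided that $X$ has a Schauder basis. Liu and Wong
\cite{LiuWong} treated operator algebras on locally convex spaces, under
additional assumptions on the space or on the map, such as continuity in
the weak operator topology. Ayupov and Kudaybergenov \cite{AK} considered
$B(H)$ for Hilbert spaces $H$ of arbitrary dimension, and recently Tian
and Xu \cite{TianXu} settled the case of separable $C^*$-algebras. To our
knowledge, the problem for $B(X)$ has remained open both for separable
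and for general Banach spaces $X$. We show that the answer is positive in
the first case and negative in the second.

We begin with the positive result. Recall that the dual $X'$ of $X$ is
weak* separable exactly when some sequence in $X'$ separates the points
of $X$. Ideals are two-sided, and neither ideals nor subalgebras are
supposed to be closed.

\begin{theorem}\label{T:sep}
Let $X$ be a real or complex Banach space whose dual is weak* separable.
Let $\A$ be a subalgebra of $B(X)$ which contains an ideal of $B(X)$
strictly larger than $F(X)$. Then every 2-local automorphism of $\A$ is
an automorphism.
\end{theorem}

In particular, Moln\'ar's theorem needs no basis and no approximation
property.

\begin{corollary}\label{C:sep}
Let $X$ be a separable Banach space or the dual of one. If a subalgebra
$\A$ of $B(X)$ contains the compact operators, or merely the nuclear
ones, then every 2-local automorphism of $\A$ is an automorphism.
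\end{corollary}

Neither hypothesis of Theorem~\ref{T:sep} can be omitted. Indeed, let $V$
be a nonsurjective linear isometry of a Hilbert space $H$ into itself. On
each finite dimensional subspace $V$ agrees with a unitary, so
$A\mapsto VAV^*$ is a nonsurjective 2-local automorphism of $F(H)$. If
$H$ is nonseparable, then $V$ agrees with a unitary on each separable
subspace, and the same formula gives a nonsurjective 2-local automorphism
of the algebra of compact operators.

These simple examples say nothing about the full operator algebra, and
they are still homomorphisms. Our second theorem shows that for $B(X)$
itself the conclusion can fail completely, in every density not covered
by Corollary~\ref{C:sep}. No additional set-theoretic axiom is used.

\begin{theorem}\label{T:counter}
Let $\K=\R$ or $\C$ and let $\kappa$ be an uncountable cardinal. There is
a uniformly convex Banach space $X$ over $\K$ of density character
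$\kappa$ with the following properties.
\begin{itemize}
\item[(i)] $B(X)$ has a 2-local automorphism which is not additive, not
multiplicative, not norm continuous and not surjective.
\item[(ii)] $B(X)$ has a nonsurjective unital algebra endomorphism which
coincides with some automorphism on each countable subset of $B(X)$.
\end{itemize}
\end{theorem}

Part (ii) also shows that surjectivity cannot be dropped from the theorem
of Larson and Sourour \cite{LS} on linear local automorphisms of $B(X)$.

The space $X$ is built from spaces on which every operator is a scalar
plus an operator with separable range. Such spaces were constructed by
Shelah and Stepr\=ans \cite{SS}, and reflexive and uniformly convex ones
by Wark \cite{Wark1, Wark2}, from whom we take the idea of using
interpolation. We need two of them, suitably related and containing many
complemented copies of $\ell_2$, so we give a complete construction. It
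relies on the coding method of Maurey and Rosenthal \cite{MR}; codings of
this kind on $\omega_1$ were used by Argyros, Lopez-Abad and Todorcevic
\cite{ALT}.

Such behaviour does not occur on the classical nonseparable sequence
spaces. An unconditional basis $(e_\gamma)_{\gamma\in\Gamma}$, with
$\Gamma$ of any cardinality, is called symmetric if every permutation of
its vectors induces a bounded operator. A set $\Gamma$ is called
nonmeasurable if it carries no countably complete nonprincipal
ultrafilter, that is, if there is no measurable cardinal $\leq|\Gamma|$.

\begin{theorem}\label{T:unc}
Let $X$ be a real or complex Banach space with an unconditional basis
$(e_\gamma)_{\gamma\in\Gamma}$. If $\Gamma$ is nonmeasurable or the basis
is symmetric, then every 2-local automorphism of $B(X)$ is an
automorphism.
\end{theorem}

This applies to $c_0(\Gamma)$ and $\ell_p(\Gamma)$, $1\leq p<\infty$, for
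every $\Gamma$. The Hilbert space case is stated in \cite{AK}. The
argument there passes through the restriction of the map to $F(H)$. By
the example above, the surjectivity of that restriction requires
justification, which our proof provides.

If there are no measurable cardinals, Theorem~\ref{T:unc} covers all
spaces with unconditional bases. Our last result explains why a
set-theoretic condition appears.

\begin{proposition}\label{P:large}
If there is a strongly compact cardinal, then there is a Banach space $X$
with an unconditional basis such that $B(X)$ has a nonsurjective 2-local
automorphism.
\end{proposition}

\section{Proofs}

For $x\in X$ and $f\in X'$ we write $x\ot f$ for the operator
$z\mapsto f(z)x$. The usual trace on $F(X)$ satisfies
$\tr (A\cdot x\ot f)=f(Ax)$. The adjoint of $A$ is denoted by $A'$.

Let $F(X)\subset\A\subset B(X)$ be an algebra. Every automorphism of $\A$
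is implemented by an invertible element of $B(X)$ \cite{Chernoff}. Thus,
if $\phi$ is a 2-local automorphism of $\A$, then for any $A,B\in\A$
there is an invertible $U\in B(X)$ with
\begin{equation}\label{E:spatial}
\phi(A)=UAU^{-1},\qquad \phi(B)=UBU^{-1}.
\end{equation}
Consequently, $\phi$ preserves rank, and if $A,B$ have the same range or
the same kernel, then so do $\phi(A),\phi(B)$. Moreover,
\begin{equation}\label{E:trace}
\tr \phi(A)^k\phi(B)=\tr A^kB
\qquad (A\in\A,\ B\in F(X),\ k\geq 0).
\end{equation}

The use of traces and the normalization of $\phi$ at a weighted shift in
the next proof come from \cite{Molnar}; see also \cite{Semrl} and, for
related arguments with cyclic vectors, \cite{TianXu}. We pair the shift
with a rank-one operator, and then no expansion of vectors is needed.

\begin{proof}[Proof of Theorem~\ref{T:sep}]
Any linearly independent sequence $(h_n)$ in $X'$ has the same span as a
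sequence $(f_n)$ admitting vectors $x_n$ with $f_i(x_j)=\delta_{ij}$.
Indeed, put recursively $f_n=h_n-\sum_{k<n}h_n(x_k)f_k$ and choose $x_n$
with $f_k(x_n)=\delta_{kn}$ for $k\leq n$.

The ideal in the statement contains an operator $C$ of infinite rank. In
particular, $X$ is infinite dimensional, and we obtain sequences
$(x_n),(f_n)$ as above such that $(f_n)$ separates the points of $X$.
Starting instead from a sequence in the range of $C'$, we obtain
$y_n\in X$ and $g_n\in X'$ with $g_i(Cy_j)=\delta_{ij}$. If the numbers
$\alpha_n>0$ tend to zero fast enough, the series in
\[
S=\Big(\sum_n\alpha_n x_n\ot g_n\Big)\,C\,
\Big(\sum_n\alpha_n y_n\ot f_{n+1}\Big)
=\sum_n\alpha_n^2\,x_n\ot f_{n+1}
\]
converge absolutely. The operator $S$ lies in the ideal, hence in $\A$,
and $S'f_n=\alpha_n^2f_{n+1}$. So, with $f=f_1$, the functionals
$f\circ S^k$ $(k\geq0)$ separate the points of $X$.

Let $\phi$ be a 2-local automorphism of $\A$. After composing it with an
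automorphism, we may suppose that it fixes $S$ and $x_1\ot f$. We show
that $\phi$ is then the identity.

Let $x\neq0$. The operator $\phi(x\ot f)$ has the same kernel as
$\phi(x_1\ot f)=x_1\ot f$, so it equals $z\ot f$ for some $z\in X$. By
\eqref{E:trace} with $A=S$ we have $f(S^kz)=f(S^kx)$ for all $k\geq0$.
Hence $z=x$, that is,
\[
\phi(x\ot f)=x\ot f\qquad(x\in X).
\]
Now let $f(x)\neq0$ and $0\neq g\in X'$. The operator $\phi(x\ot g)$ has
the same range as $\phi(x\ot f)$, so it equals $x\ot h$ for some
$h\in X'$. From \eqref{E:trace} with $A=y\ot f$ and $k=1$ we get
$f(x)h(y)=f(x)g(y)$ for all $y\in X$. Thus $\phi(x\ot g)=x\ot g$.
One more application of \eqref{E:trace} gives
\[
g(\phi(A)x)=g(Ax)\qquad(A\in\A,\ g\in X',\ f(x)\neq0).
\]
The vectors $x$ with $f(x)\neq0$ span $X$, and therefore $\phi(A)=A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:sep}]
The finite dimensional case is in \cite{Molnar}. Otherwise the nuclear
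operators form an ideal strictly larger than $F(X)$. In both cases of the
statement a sequence of functionals separates the points of $X$, so
Theorem~\ref{T:sep} applies.
\end{proof}

The proof of Theorem~\ref{T:counter} requires some preparation. The plan
is to arrange that every $A\in B(X)$ acts on some reducing subspace as
infinitely many copies of a triangular $2\times2$ matrix $q(A)$. Adding
one more copy of $q(A)$ then does not change $A$ up to similarity.

Put $\Gamma=\omega_1\times\N$ and call $\{\xi\}\times\N$ the $\xi$th
level of $\Gamma$. Let $P_\xi$ be multiplication by the indicator
function of this level, and let $e_\gamma$ $(\gamma\in\Gamma)$ be the
unit vectors. For scalar functions $y,z$ on $\Gamma$, one of which has
finite support, set $\langle y,z\rangle=\sum_\gamma y(\gamma)z(\gamma)$.

An \emph{atom} is a triple $a=(\gamma,\delta,\epsilon)$, where
$\gamma,\delta\in\Gamma$ are distinct and $\epsilon\in\{0,1\}$. We denote
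by $s(a)\subset\omega_1$ the set of first coordinates of $\gamma$ and
$\delta$, and we put
\[
u_a=e_\gamma+\epsilon e_\delta,\qquad v_a=e_\delta-\epsilon e_\gamma.
\]
Note that $\langle u_a,v_a\rangle=0$. Write $a<b$ if
$\max s(a)<\min s(b)$. A \emph{chain} is a finite, possibly empty,
increasing sequence of atoms, and $|c|$ stands for the length of the
chain $c$.

\begin{lemma}\label{L:code}
There is a map $\sigma$ from the set of chains into
$\{4^{k^2}:k\geq1\}$ with the following property. If $c=(a_i)$ and
$d=(b_i)$ are chains with $\sigma(c)=\sigma(d)$, then $|c|=|d|$, and
$s(a_i)\cap s(b_j)\neq\emptyset$ implies that $a_h=b_h$ for all $h<i$.
\end{lemma}

\begin{proof}
Fix injections $r:\omega_1\to\R$ and $\iota_\beta:\beta\to\N$
$(\beta<\omega_1)$. Given a chain $c=(a_i)$, list $\bigcup_i s(a_i)$ as
$\xi_1<\dots<\xi_p$ and record the following data:
\begin{itemize}
\item[(a)] the sequence obtained from $c$ on replacing each $\xi_l$ by
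the integer $l$;
\item[(b)] the integers $\iota_{\xi_l}(\xi_m)$ for $m<l\leq p$;
\item[(c)] a choice of pairwise disjoint intervals $J_1,\dots,J_p$ with
rational endpoints such that $r(\xi_l)\in J_l$.
\end{itemize}
There are countably many possible records, so we may let $\sigma(c)$ be
an injective function of the record of $c$.

Suppose that $d=(b_i)$, with ordinals $\eta_1<\dots<\eta_p$, has the same
record. Then $|c|=|d|$ by (a). Let $\xi_l=\eta_{l'}$ belong to
$s(a_i)\cap s(b_j)$. By (c) we have $l=l'$, and then (b) gives
$\xi_m=\eta_m$ for all $m<l$. The atoms $a_h$ with $h<i$ involve only
these ordinals, so $a_h=b_h$ by (a).
\end{proof}

A chain $c$ is called \emph{special of order} $n=n(c)\geq1$ if it is a
concatenation $E_1E_2\cdots E_n$ of chains, its blocks, such that
\[
|E_i|=\sigma(E_1\cdots E_{i-1})\qquad(1\leq i\leq n).
\]
The blocks are determined by $c$. Their lengths are distinct, because
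$\sigma$ takes distinct values on chains of distinct lengths. Every
infinite increasing sequence of atoms has special initial segments of all
orders. For a nonempty chain $E$ and a special chain $c=E_1\cdots E_n$
define
\begin{gather*}
x(E)=|E|^{-1/2}\sum_{a\in E}u_a,\qquad
f(E)=|E|^{-1/2}\sum_{a\in E}v_a,\\
x_c=\sum_{i=1}^n x(E_i),\qquad f_c=\sum_{i=1}^n f(E_i).
\end{gather*}
Different atoms of a chain involve different levels. Hence
$\langle x(E),f(E)\rangle=0$, and both $y=x_c$ and $y=f_c$ satisfy
\begin{equation}\label{E:l2}
\sqrt n\leq\|y\|_{\ell_2}\leq\sqrt{2n},\qquad
\|P_\xi y\|_{\ell_2}\leq1\quad(\xi<\omega_1).
\end{equation}

\begin{lemma}\label{L:pair}
For any special chains $c,d$ we have
\[
|\langle x_c,f_d\rangle|\leq5,\qquad
|\langle f_c,f_d\rangle|\leq3\min\{n(c),n(d)\}.
\]
\end{lemma}

\begin{proof}
Let $E$ be a block of $c$ and $F$ a block of $d$. The vectors $x(E)$ and
$f(E)$ have at most $2|E|$ nonzero coordinates, each of modulus
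$|E|^{-1/2}$, and similarly for $F$. Therefore
$|\langle x(E),f(F)\rangle|$ and $|\langle f(E),f(F)\rangle|$ are at most
\[
2\big(\min\{|E|,|F|\}/\max\{|E|,|F|\}\big)^{1/2}.
\]
The pairs of blocks with $|E|\neq|F|$ thus contribute at most
\[
4\sum_{1\leq k<l}2^{k^2-l^2}\leq4\sum_{l\geq2}(l-1)2^{1-2l}=\frac89
\]
to either of the two quantities. There are at most $\min\{n(c),n(d)\}$
pairs with $|E|=|F|$, each contributing at most $2$. This gives the
second inequality.

For the first one, it suffices to show that at most two pairs $(E,F)$
satisfy $|E|=|F|$ and $\langle x(E),f(F)\rangle\neq0$. If $|E|=|F|$, then
the parts of $c$ and $d$ preceding $E$ and $F$ have the same value of
$\sigma$, and hence the same length. So $E$ and $F$ occupy the same
positions in $c$ and $d$. Suppose that there are three such pairs
$(E,F)$, $(E',F')$, $(E'',F'')$, listed in the order of their positions.
Apply Lemma~\ref{L:code} to the parts of $c$ and $d$ preceding $E''$ and
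$F''$. Since $\langle x(E'),f(F')\rangle\neq0$, an atom of $E'$ shares an
ordinal with an atom of $F'$. It follows that $E=F$. But then
$\langle x(E),f(F)\rangle=0$, a contradiction.
\end{proof}

We can now define our spaces. Put $t_1=1/4$ and $t_2=0$. For $i=1,2$ let
$Z_i\subset\ell_\infty(\Gamma)$ be the Banach space of all
$y:\Gamma\to\C$ for which
\[
\|y\|_{Z_i}=\max\Big\{\sup_{\xi<\omega_1}\|P_\xi y\|_{\ell_2},\
\sup_{c\text{ special}}n(c)^{-t_i}|\langle y,f_c\rangle|\Big\}
\]
is finite. Let $W_i$ be the closure of the finitely supported
$\K$-valued functions in the complex interpolation space
$[Z_i,\ell_2(\Gamma)]_{1/2}$. Also, let $W_3$ be the space
$\ell_2(\Gamma)$ over $\K$. The elements of these three spaces are
countably supported functions on $\Gamma$, and the coordinate functionals
are continuous.

We use two facts about the complex method. First, $[A_0,A_1]_{1/2}$ is
uniformly convex if one of $A_0,A_1$ is \cite{CR}. So $W_1$ and $W_2$ are
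uniformly convex. Second, a linear map between two couples which has
norms $M_0,M_1$ at the endpoints has norm at most $(M_0M_1)^{1/2}$
between the interpolation spaces, and $[A,A]_{1/2}=A$ isometrically
\cite[Chapter 4]{BL}. In particular,
$\|y\|_{W_i}\leq\|y\|_{Z_i}^{1/2}\|y\|_{\ell_2}^{1/2}$ for finitely
supported $y$.

Since $\|\cdot\|_{Z_1}\leq\|\cdot\|_{Z_2}$, we have a contractive
inclusion $J:W_2\to W_1$. By \eqref{E:l2}, the restriction to a level and
the extension by zero from a level are contractions between $Z_i$ and
$\ell_2$. Interpolating, we see that $P_\xi$ is a contractive projection
on $W_i$ whose range is isometrically $\ell_2(\{\xi\}\times\N)$.

Let $c$ be special of order $n$ and let $i\in\{1,2\}$. By
Lemma~\ref{L:pair} and \eqref{E:l2} we have $\|x_c\|_{Z_i}\leq5$ and
$\|f_c\|_{Z_1}\leq3n^{3/4}$. The functional $\langle\cdot,f_c\rangle$ has
norm at most $n^{t_i}$ on $Z_i$. Interpolation gives
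\begin{equation}\label{E:upper}
\|x_c\|_{W_i}\leq3n^{1/4},\qquad
\|f_c\|_{W_i'}\leq2n^{1/4+t_i/2},\qquad
\|f_c\|_{W_1}\leq3n^{5/8}.
\end{equation}
As $\langle f_c,f_c\rangle\geq n$, the middle inequality implies
\begin{equation}\label{E:lower}
\|f_c\|_{W_1}\geq\tfrac12n^{5/8},\qquad
\|f_c\|_{W_2}\geq\tfrac12n^{3/4}.
\end{equation}

\begin{lemma}\label{L:few}
Let $A:W_j\to W_i$ be a bounded operator, where $i,j\in\{1,2,3\}$ and
$(i,j)\neq(3,3)$. There is a scalar $\lambda$ such that
\[
(Ae_\gamma)(\delta)=\lambda e_\gamma(\delta)
\]
for all but countably many pairs $(\gamma,\delta)\in\Gamma^2$. Moreover,
$\lambda=0$ unless $i=j$ or $(i,j)=(1,2)$.
\end{lemma}

\begin{proof}
Countably many sets of the form $\{z:\re\zeta z\geq1\}$, $\zeta\in\K$,
cover $\K\setminus\{0\}$. So any uncountable family of nonzero scalars
has an uncountable subfamily in one such set. We use this twice.

We first check that each $g\in W_j'$ vanishes on all but countably many
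$e_\gamma$. This is clear for $j=3$. If it fails for $j\in\{1,2\}$, there
are $\zeta\in\K$ and points $\gamma_1,\gamma_2,\dots$ on strictly
increasing levels with $\re\zeta g(e_{\gamma_k})\geq1$. Choose
$\delta_k\neq\gamma_k$ on the level of $\gamma_k$. The special initial
segment $c$ of order $n$ of the sequence of atoms $(\gamma_k,\delta_k,0)$
satisfies $\re\zeta g(x_c)\geq n$. For large $n$ this contradicts
\eqref{E:upper}.

Thus every row and every column of the matrix
$\big((Ae_\gamma)(\delta)\big)$ has countable support. Call
$\xi,\eta<\omega_1$ linked if this matrix has a nonzero entry with one
index on level $\xi$ and the other on level $\eta$. Each ordinal is
linked to only countably many ordinals.

We claim that there is $\alpha<\omega_1$ such that
\begin{equation}\label{E:tail}
\langle Au_a,v_a\rangle=0\quad
\text{for every atom $a$ with }\min s(a)\geq\alpha.
\end{equation}
Otherwise we can choose recursively an increasing $\omega_1$-sequence of
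atoms with $\langle Au_a,v_a\rangle\neq0$, each lying above all ordinals
linked to those of the earlier atoms. Then $\langle Au_a,v_b\rangle=0$
for distinct terms $a,b$. Pass to an infinite subsequence on which
$\re\zeta\langle Au_a,v_a\rangle\geq1$ for a fixed $\zeta$. Its special
initial segment $c=E_1\cdots E_n$ satisfies
\[
\re\zeta\langle Ax_c,f_c\rangle
=\sum_{k=1}^n\frac1{|E_k|}\sum_{a\in E_k}
\re\zeta\langle Au_a,v_a\rangle\geq n.
\]
On the other hand, since $(i,j)\neq(3,3)$, we get from \eqref{E:l2} and
\eqref{E:upper} that $\|x_c\|_{W_j}\|f_c\|_{W_i'}=O(n^{7/8})$. This
contradiction proves the claim.

Let $\gamma\neq\delta$ lie on levels $\geq\alpha$. Applying
\eqref{E:tail} with $\epsilon=0$ we obtain $(Ae_\gamma)(\delta)=0$. The
case $\epsilon=1$ then gives $(Ae_\gamma)(\gamma)=(Ae_\delta)(\delta)$.
Denote this common value by $\lambda$. The remaining entries lie in
countably many rows and columns, each of countable support, so the first
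assertion follows.

In particular, there are special chains $c$ of every order $n$ with
$Ax_c=\lambda x_c$ and $Af_c=\lambda f_c$. By \eqref{E:l2},
\eqref{E:upper} and \eqref{E:lower} we have
\begin{align*}
|\lambda|\,n^{1/2}&\leq3\|A\|\,n^{1/4}&&\text{if }i=3,\\
\tfrac12|\lambda|\,n^{5/8}&\leq\|A\|\,(2n)^{1/2}&&\text{if }j=3,\\
\tfrac12|\lambda|\,n^{3/4}&\leq3\|A\|\,n^{5/8}&&\text{if }(i,j)=(2,1).
\end{align*}
Letting $n\to\infty$, we find that $\lambda=0$ in each of these cases.
\end{proof}

Denote by $\T$ the algebra of upper triangular $2\times2$ matrices over
$\K$. The nonadditivity in Theorem~\ref{T:counter} will come from $\T$.
It is a known phenomenon that this algebra carries nonadditive 2-local
maps; for derivations see \cite{ZhangLi}.

\begin{proof}[Proof of Theorem~\ref{T:counter}]
Let $H$ be a Hilbert space over $\K$ of dimension $\kappa$, and let
\[
X=W_1\oplus W_2\oplus H
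\]
be the $\ell_2$-sum. It is uniformly convex and has density character
$\kappa$. Put $Q_\xi=P_\xi\oplus P_\xi\oplus0$ and identify $Q_\xi X$
with the space $\ell_2(\N,\K^2)$ of square summable sequences in $\K^2$.

Write $A\in B(X)$ as an operator matrix $(A_{ij})_{i,j=1}^3$. For
$i,j\leq2$, Lemma~\ref{L:few} assigns a scalar $\lambda_{ij}$ to
$A_{ij}$, and $\lambda_{21}=0$. Set $q(A)=(\lambda_{ij})\in\T$. For
$j\leq2$, the range of $A_{3j}$ lies in a closed subspace of $H$ of
dimension $\aleph_1$, which we may identify with $W_3$. By the lemma,
$A_{3j}e_\gamma=0$ for all but countably many $\gamma$. Similarly, for
$i\leq2$, the functionals $h\mapsto(A_{i3}h)(\delta)$
$(\delta\in\Gamma)$ are represented by vectors in a closed subspace of
dimension $\aleph_1$. Applying the lemma to the restriction of $A_{i3}$
to that subspace, we see that all but countably many of these functionals
are zero.

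It follows that all but countably many $\xi<\omega_1$ are \emph{good}
for $A$, in the sense that $AQ_\xi=Q_\xi A$ and $A$ acts on $Q_\xi X$ by
\[
(z_1,z_2,\dots)\longmapsto(q(A)z_1,q(A)z_2,\dots).
\]
Any countable set of operators has a common good ordinal. In particular,
$q:B(X)\to\T$ is a unital homomorphism.

For $\xi<\omega_1$ let $V_\xi:X\oplus\K^2\to X$ be the isomorphism which
is the identity on the kernel of $Q_\xi$ and acts on
$Q_\xi X\oplus\K^2$ by
\[
\big((z_1,z_2,\dots),z\big)\longmapsto(z,z_1,z_2,\dots).
\]
Then
\begin{equation}\label{E:absorb}
V_\xi^{-1}AV_\xi=A\oplus q(A)\qquad\text{whenever $\xi$ is good for $A$.}
\end{equation}
Define a unital endomorphism of $B(X)$ by
\[
\psi(A)=V_0\big(A\oplus q(A)\big)V_0^{-1}.
\]
If $\xi$ is good for all members of a countable set, then by
\eqref{E:absorb} the map $\psi$ coincides on that set with conjugation by
$V_0V_\xi^{-1}$. All values of $\psi$ commute with the rank-two
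idempotent $V_0(0\oplus I)V_0^{-1}$, so $\psi$ is not surjective. This
proves (ii).

To prove (i), define $\theta:\T\to\T$ as follows. If $m=(m_{ij})$ has
$m_{11}\neq m_{22}$, let $\theta(m)=m$. If $m_{11}=m_{22}$, let
$\theta(m)$ be obtained from $m$ by doubling $m_{12}$. Conjugation by
\[
w=\begin{pmatrix}p&r\\0&1\end{pmatrix},\qquad p\neq0,
\]
keeps the diagonal of $m$ and replaces $m_{12}$ by
$pm_{12}+r(m_{22}-m_{11})$. On any two matrices $\theta$ agrees with such
a conjugation. Indeed, if both have distinct diagonal entries, take
$w=I$. Otherwise take $p=2$; at most one of the two has distinct diagonal
entries, and $r$ can be chosen so that this one is fixed. In terms of the
matrix units $E_{ij}$, we have $\theta(E_{12})=2E_{12}$, while $\theta$
fixes $E_{11}$, $E_{22}$ and $tE_{11}+E_{12}$ for $t\neq0$. Hence
$\theta$ is neither additive nor continuous. Since
$(E_{11}+E_{12})E_{22}=E_{12}$, it is not multiplicative either.

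Now put
\[
\phi(A)=V_0\big(A\oplus\theta(q(A))\big)V_0^{-1}\qquad(A\in B(X)).
\]
Given $A,B\in B(X)$, choose $\xi$ good for both, and $w$ implementing
$\theta$ at $q(A)$ and $q(B)$. By \eqref{E:absorb}, the operator
$U=V_0(I\oplus w)V_\xi^{-1}$ satisfies \eqref{E:spatial}. So $\phi$ is a
2-local automorphism. It is not surjective, for the same reason as
$\psi$. Finally,
\[
m\longmapsto\widehat m=
\begin{pmatrix}m_{11}I&m_{12}J&0\\0&m_{22}I&0\\0&0&0\end{pmatrix}
\]
is a continuous homomorphism of $\T$ into $B(X)$ with $q(\widehat m)=m$.
Thus $V_0^{-1}\phi(\widehat m)V_0=\widehat m\oplus\theta(m)$. If $\phi$
were additive, multiplicative or continuous, the same would be true of
$\theta$. This proves (i).
\end{proof}

From now on $\Gamma$ is the index set of an unconditional basis
$(e_\gamma)$ of $X$, with coordinate functionals $e_\gamma^*$. Every
bounded scalar function on $\Gamma$ defines a bounded diagonal operator,
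and $P_S$ denotes the coordinate projection associated with
$S\subset\Gamma$. We write $\cc$ for the cardinality of $\R$.

\begin{proof}[Proof of Theorem~\ref{T:unc}]
Let $\phi$ be a 2-local automorphism of $B(X)$. Fix $x_0\in X$ and
$f\in X'$ with $f(x_0)=1$. We may suppose that $\phi$ fixes $x_0\ot f$.
Put $\Phi(S)=\phi(P_S)$ for $S\subset\Gamma$.

Consider a partition of $\Gamma$ into at most $\cc$ sets $S_i$. Choose
distinct numbers $d_i\in[0,1]$, let $D$ be the diagonal operator equal to
$d_i$ on $S_i$, and write $\phi(D)=UDU^{-1}$. Let $S$ be a union of some
of the $S_i$, and let $V$ implement $\phi$ at $D$ and $P_S$. Then
$U^{-1}V$ commutes with $D$, so it leaves the eigenspaces $P_{S_i}X$
invariant, and so it commutes with $P_S$. Therefore
$\Phi(S)=UP_SU^{-1}$, with the same $U$ for all such unions $S$.

It follows that $\Phi(\Gamma)=I$, that $\Phi(S\cap S')=\Phi(S)\Phi(S')$,
and that for $x\in X$ and $g\in X'$ the set function
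\[
\mu_{x,g}(S)=g(\Phi(S)x)\qquad(S\subset\Gamma)
\]
is additive on disjoint families of at most $\cc$ sets. In particular, it
is a scalar measure, and hence has finite variation. By the uniform
boundedness principle, $K=\sup_S\|\Phi(S)\|$ is finite. Let $Y$ be the
closed span of the ranges of the operators $\Phi(\{\gamma\})$. The main
step is to show that $Y=X$.

Suppose first that $\Gamma$ is nonmeasurable. Here we use a classical
argument of Ulam (see \cite[Chapter 10]{Jech}). If $Y\neq X$, choose $g$
vanishing on $Y$ and $x$ with $g(x)=1$. Then $\mu=\mu_{x,g}$ vanishes on
singletons and $\mu(\Gamma)=1$. The variation $|\mu|$ is atomless, for
otherwise it would yield a countably complete nonprincipal ultrafilter on
$\Gamma$. So for every $k$ there is a finite partition of $\Gamma$ into
sets of $|\mu|$-measure less than $1/k$. The common refinement of these
partitions consists of at most $\cc$ null sets. Hence $\mu(\Gamma)=0$, a
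contradiction.

Suppose next that the basis is symmetric. Call $S$ small if
$\Phi(S)X\subset Y$. Finite sets are small, and so is the union of two
small sets. We claim that if $S,S'$ are disjoint, $|S|=|S'|$ and $S$ is
small, then $S'$ is small. Let $\pi$ be an involution of $\Gamma$
exchanging $S$ and $S'$, let $\Pi$ be the induced operator, and put
$A=\Pi P_S$. Then $A=AP_S$, the operators $A$ and $P_{S'}$ have the same
range, and $A$ commutes with every $P_{\{\gamma,\pi(\gamma)\}}$. Each of
these relations involves two operators, so $\phi$ preserves it. The last
ones give $\phi(A)Y\subset Y$, and thus
\[
\Phi(S')X=\phi(A)X=\phi(A)\Phi(S)X\subset Y,
\]
as claimed.

If $Y\neq X$, take a set $S$ of least cardinality $\lambda$ which is not
small. Then $\lambda$ is infinite. Split $S$ into two parts of
cardinality $\lambda$. One of them is not small, so by the claim no
subset of cardinality $\lambda$ of the other part is small. By a theorem
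of Sierpi\'nski, that part has subsets $S_i$ $(i<\lambda^+)$ of
cardinality $\lambda$ with $|S_i\cap S_j|<\lambda$ for $i\neq j$. (One
can take graphs of functions $\lambda\to\lambda$, constructed
recursively: given $(h_\alpha)_{\alpha<\lambda}$, choose
$h(\beta)\notin\{h_\alpha(\beta):\alpha\leq\beta\}$.) The subspace $Y$ is
invariant under the $\Phi(S_i)$. They therefore induce nonzero
idempotents on $X/Y$, of norm at most $K$, whose pairwise products are
zero. Unit vectors $z_i$ in their ranges satisfy $\|z_i-z_j\|\geq1/K$ for
$i\neq j$. But these $\lambda^+$ vectors lie in the image of $\Phi(S)X$,
a space isomorphic to $P_SX$ and hence of density character $\lambda$.
This is impossible, so $Y=X$ in this case too.

Since $Y=X$ and $K<\infty$, we have
\begin{equation}\label{E:expand}
x=\sum_{\gamma\in\Gamma}\Phi(\{\gamma\})x\qquad(x\in X).
\end{equation}
Comparing kernels and ranges with those of $x_0\ot f$, we obtain maps
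$T:X\to X$ and $R:X'\to X'$ such that $\phi(x\ot f)=Tx\ot f$ and
$\phi(x_0\ot g)=x_0\ot Rg$. By \eqref{E:trace},
\begin{equation}\label{E:dual}
(Rg)(Tx)=g(x)\qquad(x\in X,\ g\in X').
\end{equation}
If $g(x)\neq0$, then $\phi(x\ot g)$ has the range of $Tx\ot f$, the
kernel of $x_0\ot Rg$ and trace $g(x)$. So it equals $Tx\ot Rg$. In
particular, $\Phi(\{\gamma\})=Te_\gamma\ot Re_\gamma^*$. By
\eqref{E:expand}, the range of $R$ separates the points of $X$ and the
range of $T$ spans a dense subspace. Now \eqref{E:dual} shows that $T$ is
linear and has closed graph, so it is bounded. It also shows that
$\{x:\|Tx\|\leq1\}$ is weakly bounded, so $T$ is bounded below. Hence $T$
is invertible and $Rg=g\circ T^{-1}$. Finally, \eqref{E:trace} gives
\[
g(T^{-1}\phi(A)Tx)=g(Ax)\qquad(A\in B(X),\ g(x)\neq0).
\]
For fixed $x\neq0$ such functionals $g$ span $X'$. We conclude that
$\phi(A)=TAT^{-1}$ for all $A\in B(X)$.
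\end{proof}

In the last proof we use a colouring theorem of Shelah, the relation
$\mathrm{Pr}_0(\lambda,\lambda,\lambda,\aleph_0)$ for
$\lambda=\kappa^{++}$ with $\kappa$ regular (see \cite{Shelah97},
\cite[Chapter III, 4.5]{Shelah94} and the account in
\cite[Section 2]{CKS}). We need only the following case of it. There is a
colouring $h$ of the two-element subsets of $\lambda$ by $0$ and $1$ such
that, whenever the ordinals $\alpha_i,\beta_i<\lambda$ $(i<\lambda)$ are
all distinct, there are $i\neq j$ with
\begin{equation}\label{E:colour}
h\{\alpha_i,\alpha_j\}=0,\qquad h\{\beta_i,\beta_j\}=1.
\end{equation}
By the Erd\H os--Dushnik--Miller theorem \cite[Chapter 9]{Jech}, a graph
on $\lambda$ with no independent set of cardinality $\lambda$ has an
infinite complete subgraph. So there is even an infinite set of indices
on which \eqref{E:colour} holds for all $i\neq j$.

\begin{proof}[Proof of Proposition~\ref{P:large}]
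Let $\kappa$ be strongly compact. Then $\kappa$ is regular, $\kappa>\cc$,
and every $\kappa$-complete filter extends to a $\kappa$-complete
ultrafilter \cite[Chapter 20]{Jech}. Put $\lambda=\kappa^{++}$ and take a
$\kappa$-complete ultrafilter $\U$ on $\lambda$ containing all sets whose
complement has cardinality less than $\lambda$. With $h$ as above, let
$X$ be the completion of the finitely supported scalar functions on
$\lambda$ in the norm
\[
\|x\|=\sup_F\Big(\sum_{\gamma\in F}|x(\gamma)|^2\Big)^{1/2},
\]
where $F$ runs through the finite sets all of whose two-element subsets
have colour $1$. The unit vectors form an unconditional basis of $X$. As
$\|x\|\leq\|x\|_{\ell_2}$, every functional vanishes on all but countably
many of them. Hence the rows and columns of the matrix of any $A\in B(X)$
have countable support.

This matrix has fewer than $\lambda$ nonzero entries off the diagonal.
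Otherwise we could choose recursively distinct ordinals
$\alpha_i,\beta_i$ $(i<\lambda)$ such that
$(Ae_{\alpha_i})(\beta_j)\neq0$ exactly when $i=j$. Passing to a
subfamily of cardinality $\lambda$, we may suppose that
$|(Ae_{\alpha_i})(\beta_i)|\geq\epsilon>0$ for all $i$. Take $n$ indices
any two of which satisfy \eqref{E:colour}, and let $x$ be the sum of the
corresponding $e_{\alpha_i}$. Then $\|x\|=1$ and
$\|Ax\|\geq\epsilon\sqrt n$, which is absurd for large $n$.

Since $\kappa>\cc$, the diagonal of $A$ takes a constant value $\chi(A)$
on a member of $\U$. So there is $G_A\in\U$ such that
\[
AP_N=P_NA=\chi(A)P_N\qquad(N\subset G_A).
\]
Call a countably infinite set $N\subset\lambda$ homogeneous if $h$ is
constant on its two-element subsets. For such $N$, the family
$(e_\gamma)_{\gamma\in N}$ is the unit vector basis of $c_0$ or $\ell_2$.
Shifting along $N$, as in the proof of Theorem~\ref{T:counter}, we get an
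isomorphism $V_N:X\oplus\K\to X$ with
$V_N^{-1}AV_N=A\oplus\chi(A)$ whenever $N\subset G_A$. By Ramsey's
theorem, every infinite subset of $\lambda$ contains a homogeneous set.
Fix one such set $N_0$ and define
\[
\phi(A)=V_{N_0}\big(A\oplus\chi(A)\big)V_{N_0}^{-1}\qquad(A\in B(X)).
\]
Given $A,B\in B(X)$, choose a homogeneous $N\subset G_A\cap G_B$. Then
$V_{N_0}V_N^{-1}$ implements $\phi$ at $A$ and $B$, so $\phi$ is a
2-local automorphism. Its values commute with a fixed rank-one
idempotent, and hence it is not surjective.
\end{proof}

\end{document}
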